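\documentclass[12pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hR}{\widehat R}
\newcommand{\hN}{\widehat N}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\title{On the freeness of orbit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

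Many counting problems for finite structures ask for the number of orbits of an infinite permutation group $G$ on $n$-element sets. The group is called oligomorphic if all these numbers are finite. Cameron \cite{c81} realized them as the Hilbert function of a graded commutative algebra, the orbit algebra $A(G)$.

If $G$ has no finite orbit, then $A(G)$ is an integral domain, by a theorem of Pouzet \cite{po}. If moreover the orbit numbers grow polynomially, it is the invariant ring of a finite group, by the classification of Falque and Thi\'ery \cite{ft}.

Cameron \cite{c97} asked when $A(G)$ is free, i.e.\ a polynomial algebra. He proved freeness when the finite structures decompose uniquely into connected pieces, compatibly with a suitable partial order. Further families were treated by Gilbey \cite{gi} and Coulson \cite{co}, and related algebras by Penaguiao \cite{pe}. These proofs construct generators from a combinatorial decomposition. For two test cases where no such decomposition is visible, two-graphs and local orders, the question was left open in \cite{c97}, and we know of no later answer.

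\bigskip

A different reason for freeness is used by Holtkamp \cite{ho}, Section 4.7. His shuffle algebra of planar rooted trees has a comultiplication dual to grafting. It is not coassociative, but Leray's theorem (cf.\ \cite{mm}) only requires a counit, so the algebra is free. The structure constants of this shuffle product count splittings of the set of leaves. Hence it is an orbit algebra.

For a general group there is no canonical grafting of two finite structures, and so there is no evident comultiplication. We show that Leray's argument survives on the larger algebra of germs of functions at infinity. There the generalized differential operators of \cite{ho} have analogues for every group. The main task is to descend from germs to invariants.

\bigskip

Let $G$ be oligomorphic without finite orbits, and let the ground field have characteristic $0$. As with the labeled leaves in \cite{ho}, we allow the points of a finite set to carry one of $m$ colours. This gives algebras $A(G,m)$, with $A(G,1)=A(G)$. We call $G$ connected if it has no proper open subgroup of finite index.

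We prove that \emph{$A(G,m)$ is free for all $m$ if and only if $G$ is connected and all $A(G,m)$ have Reynolds operators}, see Theorem (\ref{thmcrit}). No further hypothesis on $G$ is made.

For a fixed $m$, in particular for Cameron's algebra $A(G)$, we answer the question for all groups that have an invariant mean, where negative masses are allowed. This class contains the amenable oligomorphic groups, the automorphism groups of stable $\aleph_0$-categorical structures, and the groups with a regular measure in the sense of Harman and Snowden. For these groups we show that
\[
A(G,m)\cong \Sym(W)^G ,
\]
where $W$ is a graded vector space and $G$ acts on each of its components through a finite group, see Theorem (\ref{thmmean}). \emph{The algebra is free if and only if $G$ acts as a reflection group on every truncation of $W$. In particular it is free if $G$ is connected.} There is no restriction on the growth of the orbit numbers.

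Cameron's two test cases have opposite answers. The algebra of two-graphs is free, and the algebra of local orders is not. We also show that the shuffle algebras of unrooted trees are free, using a mean with negative masses. We do not characterize freeness for one fixed $m$ among the groups without a mean.

\bigskip

Chapter 1 introduces orbit algebras and means. In Section 2.1 we prove the Leray theorem for germs, and in Section 2.2 we show that invariant germs lift to invariant functions, also modulo suitable ideals. The two main theorems are proved in Sections 3.1 and 3.2. Chapter 4 treats unrooted trees, two-graphs and local orders.

\chapter{Algebras and means}

\section{Orbit algebras}

Let $K$ be a field of characteristic $0$. All algebras are commutative, associative and graded, $P=\bigoplus_{n\geq0}P^{(n)}$, with $P^{(0)}=K$. We write $P_+$ for the augmentation ideal and $Q(P)=P_+/P_+^2$. We call $P$ free if it is a polynomial algebra on a family of homogeneous elements, called variables.

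\begin{remark}\label{remfree}
If $P$ is free, every homogeneous family which is linearly independent in $Q(P)$ is part of a system of variables. Hence, if $P'\subseteq P$ is a graded subalgebra and $Q(P')\to Q(P)$ is injective, then $P'$ is free and $P$ is a polynomial algebra over $P'$.
\end{remark}

Throughout, $G$ is a permutation group on a countably infinite set $\Omega$. We assume that $G$ has \emph{finitely many orbits on each $\Omega^n$ and no finite orbit on $\Omega$}. For a finite set or tuple $F$, let $G_F$ be its pointwise stabilizer. A subgroup is open if it contains some $G_F$.

\begin{remark}\label{remopen}
An open subgroup is again oligomorphic, and it has finitely many double cosets in $G$. In particular an open normal subgroup has finite index. An open subgroup of finite index has no finite orbit on $\Omega$, and it contains an open normal subgroup of $G$.

By Neumann's lemma, for every finite $F\subset\Omega$ there is $g\in G$ with $gF\cap F=\emptyset$, see \cite{c90}.
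\end{remark}

\begin{defn}
Fix $m\geq1$. A coloured set is a finite subset of $\Omega$ together with a map to $\{1,\ldots,m\}$. Let $\hR^{(n)}$ be the space of all $K$-valued functions on coloured $n$-sets. Then $\hR=\bigoplus_n\hR^{(n)}$ is an algebra with $G$-action,
\[
(fh)(T)=\sum_{T=T_1\sqcup T_2}f(T_1)h(T_2),\qquad (gf)(T)=f(g^{-1}T).
\]
We consider the subalgebras
\[
A\subseteq B\subseteq R\subseteq\hR .
\]
Here $R$ consists of the functions with open stabilizer, $B$ of the elements of $R$ with finite $G$-orbit, and $A=A(G,m)$ of the invariant functions. We call $A$ the orbit algebra.
\end{defn}

Every element of $R$ takes only finitely many values.

\begin{lemma}\label{lemB}
\begin{itemize}
\item[(i)] Each $B^{(n)}$ is finite dimensional. Hence it is fixed pointwise by an open normal subgroup.
\item[(ii)] The group $G$ is connected if and only if $B=A$ for all $m$.
\end{itemize}
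\end{lemma}

\begin{proof}
\begin{itemize}
\item[1)] For $f\in B^{(n)}$, call $T,T'$ equivalent if $(gf)(T)=(gf)(T')$ for all $g$. This is an invariant equivalence relation with finitely many classes, and $f$ is constant on each class. Since $G$ has finitely many orbits on pairs of coloured $n$-sets, there are only finitely many invariant equivalence relations. This proves (i).
\item[2)] If $G$ is connected, clearly $B=A$. Otherwise let $H$ be a proper subgroup of finite index containing $G_t$, where $t$ is a tuple of $m$ distinct points. Then $Ht\neq Gt$. Viewing tuples as coloured sets, the indicator function of $Ht$ lies in $B$ but not in $A$.\qedhere
\end{itemize}
\end{proof}

\section{Invariant means}

\begin{defn}
Let $t$ be a finite tuple of points. A subset of the orbit $Gt$ is called definable if it is stable under some $G_F$.

We say that $G$ has a mean if, for every $t$, there is a finitely additive $G$-invariant function from the definable subsets of $Gt$ to $K$, with value $1$ on $Gt$.
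\end{defn}

By pushing forward, it is enough to consider long tuples of distinct points. The notion does not depend on $K$, since we may compose with a $\Q$-linear projection $K\to\Q$.

\begin{example}
\begin{itemize}
\item[1)] Let $G$ be the automorphism group of an $\aleph_0$-categorical structure. Its theory is amenable, in the sense of Hrushovski, Krupi\'nski and Pillay \cite{hkp}, if there are such functions with values in $[0,1]$. As noted there, this holds if $G$ is an amenable topological group, if the theory is stable, or if the structure is a Fra\"iss\'e limit with free or canonical amalgamation.
\item[2)] A regular measure of Harman and Snowden \cite{hs} with values in $K$ gives an additive invariant function with nonzero value on $Gt$. Dividing by this value, we get a mean.
\end{itemize}
\end{example}

\begin{lemma}\label{lemE}
Let $G$ have a mean, and let $H$ be an open normal subgroup. Then there is a degree preserving $R^H$-linear projection $E_H:R\to R^H$ with the following property.

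If $I\subseteq R$ is an ideal generated by finitely many homogeneous elements, and if $h\in R^{(n)}$ satisfies $gh-h\in I$ for all $g\in H$, then $E_Hh-h\in I\hR$.
\end{lemma}

\begin{proof}
\begin{itemize}
\item[1)] Let $\mathcal C$ be the space of functions $G\to K$ which are constant on the double cosets of some $G_F$. The group acts on $\mathcal C$ by left translation. Suppose that $1=\sum_j(a_j\varphi_j-\varphi_j)$ with $a_j\in G$, $\varphi_j\in\mathcal C$. For a suitable $t$, all $\varphi_j$ are functions on $G/G_t=Gt$ with finitely many level sets, each of them definable. Integration gives $1=0$. So there is no such relation, and there exists a left invariant linear form $\mu$ on $\mathcal C$ with $\mu(1)=1$.
\item[2)] By invariance, $\mu(1_H)=1/[G:H]$. Put
\[
(E_Hh)(T)=[G:H]\;\mu\bigl(g\mapsto 1_H(g)\,h(g^{-1}T)\bigr).
\]
The function in brackets lies in $\mathcal C$, because $h$ and $T$ have open stabilizers. By left invariance $E_Hh\in R^H$. The product formula shows that $E_H$ is $R^H$-linear, and $E_H1=1$.
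\item[3)] The space $\hR^{(n)}$ is dual to the space of finite linear combinations of coloured $n$-sets. Let $x_1,\ldots,x_r$ generate $I$. Each value of $\sum x_ih_i$ involves only finitely many values of the $h_i$. So the map $(h_i)\mapsto\sum x_ih_i$ onto $(I\hR)^{(n)}$ is the transpose of a linear map $\theta$, and $(I\hR)^{(n)}$ is the annihilator of $\ker\theta$. For $c\in\ker\theta$ we have $(gh)(c)=h(c)$ for all $g\in H$. Therefore $(E_Hh)(c)=h(c)$.\qedhere
\end{itemize}
\end{proof}

\chapter{The algebra of germs}

\section{An analogue of Leray's theorem}

\begin{defn}
Let $\hN\subset\hR$ be the ideal of those functions which, for some finite $F\subset\Omega$, vanish on all coloured sets avoiding $F$. Let $N=R\cap\hN$. The elements of
\[
S=R/N\ \subseteq\ \hS=\hR/\hN
\]
are called germs. A bar denotes the image in $\hS$.

For a coloured set $U$, define $\partial_U:\hR\to\hR$ by $(\partial_Uf)(T)=f(U\sqcup T)$ if $T$ is disjoint from $U$, and $(\partial_Uf)(T)=0$ otherwise.
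\end{defn}

\begin{remark}\label{remdiff}
The operators $\partial_U$ play the role of the operators $\partial_T$ of \cite{ho}, Section 4.3. They lower degrees by $|U|$ and preserve $R$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(i)] On sets disjoint from $U$, and hence modulo $\hN$,
\[
\partial_U(f_1\cdots f_r)=\sum_{U=U_1\sqcup\ldots\sqcup U_r}\partial_{U_1}f_1\cdots\partial_{U_r}f_r .
\]
\item[(ii)] If $f\in\hN$, then $\partial_Uf\in\hN$ for all $U$ avoiding a certain finite set.
\item[(iii)] If $f\notin\hN$ is homogeneous, then outside any given finite set there is $U$, with $|U|=\deg f$, such that $\partial_Uf$ is a nonzero constant.
\end{itemize}
\end{remark}

No fixed $\partial_U$ with $U\neq\emptyset$ acts on germs. But (ii) and (iii) allow us to choose $U$ after a relation is given. This is enough for the classical argument of Hopf and Leray, which we arrange as in the polynomiality criterion of Erman, Sam and Snowden \cite{ess}.

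\begin{thm}\label{thmleray}
Let $C\subseteq D$ be graded subalgebras of $\hR$ which are stable under all $\partial_U$. Then $\bar D$ is a polynomial algebra over $\bar C$ on homogeneous variables.
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] Choose a homogeneous family $Y\subset D_+$ which maps to a basis of $\bar D_+/(\bar C_++\bar D_+^2)$. It generates $\bar D$ over $\bar C$. Well-order $Y$ so that degrees do not decrease.

Fix $y\in Y$, of degree $d$. Let $D'$ be the subalgebra generated by $C$, the elements of $D$ of degree $<d$, and all $y'<y$. Then $\bar D'$ is generated over $\bar C$ by the $\bar y'$ with $y'<y$, and $\bar y\notin\bar D'$. It suffices to show that the powers of $\bar y$ are linearly independent over $\bar D'$.

We have $\partial_Uy\in D'$ for $U\neq\emptyset$. By (i), $\partial_UD'\subseteq D'+\hN$ for all $U$.
\item[2)] Suppose that there is a homogeneous relation
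\[
w=a_ry^r+\ldots+a_0\in\hN,\qquad a_i\in D',\quad a_r\notin\hN .
\]
Take $r$ minimal. Then $r\geq1$. By (ii) and (iii), choose $U$ such that $\partial_Uw\in\hN$ and $\partial_Ua_r$ is a nonzero constant. By (i),
\[
\partial_Uw\equiv(\partial_Ua_r)\,y^r\quad\text{modulo }\hN+\sum_{i<r}D'y^i .
\]
So we may assume that $a_r=1$.
\item[3)] The element $z=ry+a_{r-1}$ of degree $d$ is not in $\hN$, because $\bar y\notin\bar D'$. Choose $U$ such that $\partial_Uw\in\hN$ and $\partial_Uz$ is a nonzero constant. Now $U\neq\emptyset$, and (i) gives
\[
\partial_Uw\equiv(\partial_Uz)\,y^{r-1}\quad\text{modulo }\hN+\sum_{i<r-1}D'y^i .
\]
This contradicts the minimality of $r$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{corgerms}
The algebra $S$ is free, and $\hS$ is a polynomial algebra over $S$. In particular $J\hS\cap S=J$ for every ideal $J$ of $S$.
\end{corollary}

\begin{proof}
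Apply the theorem to $K\subseteq R$ and to $R\subseteq\hR$.
\end{proof}

\section{Invariant germs}

The next lemma is a qualitative form of a theorem of Brailovsky, Pasechnik and Praeger \cite{bpp}. We recall the standard Hilbert space proof.

\begin{lemma}\label{lembpp}
Let a group $H$ act on a set $\Pi$, and let $Z\subseteq\Pi$ be such that $|gZ\,\triangle\,Z|$ is finite and bounded for $g\in H$. Then there is an invariant set $Z'$ with $Z'\,\triangle\,Z$ finite.
\end{lemma}

\begin{proof}
The group acts isometrically on the real affine Hilbert space $1_Z+\ell^2(\Pi)$, and the orbit of $1_Z$ is bounded. Its circumcentre $\varphi$ is fixed. Take $Z'=\{\varphi>1/2\}$.
\end{proof}

\begin{proposition}\label{proplift}
Let $H\leq G$ be open of finite index. Let $x_1,\ldots,x_r\in R^H$ be homogeneous elements whose germs are part of a system of variables of $S$, and let $I$ be the ideal they generate in $R$. Then
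\[
(R/I)^H\longrightarrow(S/IS)^H
\]
is bijective.
\end{proposition}

\begin{proof}
\begin{itemize}
\item[1)] Let $\xi_U\in R$ be the indicator function of the coloured set $U$. If $f\in R$ vanishes on all sets avoiding $F$, then $f=\sum\xi_Uf_U$. Here $U$ runs through the non-empty coloured subsets of $F$, and $f_U(T)$ is $f(U\sqcup T)$ if $T$ avoids $F$, and $0$ otherwise. Hence the power $N^j$ is generated by the $\xi_U$ with $|U|=j$. We claim that
\[
\bigoplus_{|U|=j}S\longrightarrow N^j/N^{j+1},\qquad(\bar s_U)\mapsto\sum\xi_Us_U,
\]
is an isomorphism of $R$-modules. It is well defined and surjective. Suppose that $\sum_{|U|=j}\xi_Us_U=\sum_{|U'|=j+1}\xi_{U'}s_{U'}$. Evaluate at $U\sqcup T$, where $T$ avoids all the sets indexing the two finite sums. We get $s_U(T)=0$, so $s_U\in N$.
\item[2)] The sequence $x_1,\ldots,x_r$ is regular on $S$. By 1), its first Koszul homology vanishes on each $R/N^j$. This gives $I\cap N^j=IN^j$. If $M_j$ denotes the image of $N^j$ in $R/I$, it follows that
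\[
M_j/M_{j+1}=\bigoplus_{|U|=j}\xi_U\,(S/IS).
\]
From now on we work in a fixed degree, where this filtration is finite. For $j\geq1$, write $L=\bigoplus_UL_U$ for the displayed module. The group $H$ permutes the summands, and all its orbits on the index set are infinite. Thus $L^H=0$, which proves injectivity.
\item[3)] Let $h\in R/I$ be invariant modulo $M_j$, with $j\geq1$. For surjectivity, it suffices to correct $h$ by an element of $M_j$ so that it becomes invariant modulo $M_{j+1}$. Let $b(g)\in L$ be the class of $gh-h$. We need a fixed point of the affine action $\ell\mapsto g\ell+b(g)$ on $L$.

If $u,u'$ lie in the open stabilizer of $h$, then $b(ugu')=u\,b(g)$. There are finitely many double cosets, so the number of nonzero components of $b(g)$ is bounded.
\item[4)] Let $H$ act on $\Pi=\{(U,\ell):\ell\in L_U\}$ by
\[
g(U,\ell)=\bigl(gU,\ g\ell+b(g)_{gU}\bigr).
\]
By 3), Lemma (\ref{lembpp}) applies to the zero section $Z$. We get an invariant set $Z'$ which differs from $Z$ in finitely many points. The set of those $U$ over which $Z'$ does not have exactly one point is finite and invariant, hence empty. So $Z'$ is the graph of an element of $L$, and this is the required fixed point.\qedhere
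\end{itemize}
\end{proof}

\begin{corollary}\label{corB}
The map $R\to S$ identifies $B$ with the algebra of elements of $S$ with finite $G$-orbit, and $A$ with $S^G$.
\end{corollary}

\begin{proof}
Take $r=0$, and let $H$ vary.
\end{proof}

Elements with finite orbit will be produced by differentiation.

\begin{lemma}\label{lemtop}
Let $P$ be a free algebra with variables $x_1,\ldots,x_r$ and $Y$. Let an open subgroup $H\leq G$ act on $P$ by graded automorphisms, with open stabilizers, fixing the $x_i$. Let $f\in P^H$ be homogeneous, and let $y$ have maximal degree among the variables from $Y$ which occur in $f$. Then $\partial f/\partial y$ is nonzero and has a finite $H$-orbit.
\end{lemma}

\begin{proof}
Let $d=\deg y$. Let $L$ be the space of all $Df$, where $D$ is a derivation of $P$ of degree $-d$ which kills the $x_i$. It is $H$-stable, since $g(Df)=(gDg^{-1})f$. Such a $D$ kills the variables of degree $<d$ and maps those of degree $d$ to constants. So $L$ is spanned by the finitely many nonzero $\partial f/\partial y'$ with $y'\in Y$ of degree $d$. The kernel of the action on $L$ is therefore open and normal in $H$, hence of finite index. Finally $\partial f/\partial y\neq0$, as the characteristic is $0$.
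\end{proof}

\chapter{Free orbit algebras}

\section{Groups with a mean}

\begin{thm}\label{thmmean}
Let $G$ have a mean, and let $m\geq1$.
\begin{itemize}
\item[(i)] The map $Q(B)\to Q(S)$ is injective, and $B$ is free.
\item[(ii)] There is a graded $G$-stable subspace $W\subset B_+$ with $B=\Sym(W)$, and
\[
A(G,m)=\Sym(W)^G .
\]
Each $W^{(n)}$ is finite dimensional, and $G$ acts on it through a finite group.
\item[(iii)] If $G$ is connected, then $A(G,m)$ is free.
\end{itemize}
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] We prove injectivity in degree $n$, assuming it in lower degrees. Choose homogeneous $x_1,\ldots,x_r\in B$ representing a basis of $Q(B)$ in degrees $<n$. By induction and Corollary (\ref{corgerms}), they are part of a system of variables of $S$. Let $I$ be the ideal they generate in $R$. Then $P=S/IS$ is free. Let $H$ be an open normal subgroup fixing $B$ pointwise in degrees $\leq n$. It acts on $P$.
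\item[2)] We claim that an element $p\in P^{(j)}$ with $0<j<n$ and with finite $H$-orbit is zero.

It is fixed by an open normal subgroup $H'\leq H$ of $G$. By Proposition (\ref{proplift}), it is represented by some $h\in R^{(j)}$ with $gh-h\in I$ for all $g\in H'$. By Lemma (\ref{lemE}), the germ of $E_{H'}h-h$ lies in $I\hS\cap S$. This is $IS$, by Corollary (\ref{corgerms}). But $E_{H'}h\in B^{(j)}\subseteq I$. Hence $p=0$.
\item[3)] Let $f\in B^{(n)}$ have its germ in $S_+^2$. Its image in $P$ is $H$-invariant and lies in $P_+^2$, so it involves only variables of degree $<n$. If this image were nonzero, Lemma (\ref{lemtop}), applied to $P$ with no fixed variables, would give a nonzero element of a degree strictly between $0$ and $n$ with finite $H$-orbit. This contradicts 2).

So $f$ maps to zero in $S/IS$. By the injectivity in Proposition (\ref{proplift}), $f=\sum x_ih_i$ with $h_i\in R$ homogeneous of positive degree. Then
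\[
f=E_Hf=\sum x_i\,E_Hh_i\in B_+^2 .
\]
This proves injectivity, and (i) follows from Remark (\ref{remfree}).
\item[4)] By Lemma (\ref{lemB}) and Maschke's theorem, $(B_+^2)^{(n)}$ has a $G$-stable complement $W^{(n)}$ in $B^{(n)}$. This gives (ii). If $G$ is connected, then $A=B$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{corcst}
Let $G$ have a mean, and let $\Gamma_n$ be the finite group induced by $G$ on $W_n=W^{(1)}\oplus\ldots\oplus W^{(n)}$. Then $A(G,m)$ is free if and only if every $\Gamma_n$ is generated by pseudo-reflections.
\end{corollary}

\begin{proof}
The algebra $A_n=\Sym(W_n)^{\Gamma_n}$ is a retract of $A$, by sending $W^{(j)}$ to zero for $j>n$. It agrees with $A$ in degrees $\leq n$. So $Q(A_n)\to Q(A)$ is injective, and bijective in degrees $\leq n$.

If $A$ is free, so is $A_n$, by Remark (\ref{remfree}). If all $A_n$ are free, every finite part of a minimal homogeneous generating set of $A$ is algebraically independent, so $A$ is free. By the Chevalley--Shephard--Todd theorem (cf.\ \cite{bh}, Section 6.4), $A_n$ is free if and only if $\Gamma_n$ is generated by pseudo-reflections.
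\end{proof}

\section{A criterion for arbitrary groups}

We now drop the mean, and we let the number of colours vary.

\begin{defn}
A Reynolds operator for $A=A(G,m)$ is a degree preserving $A$-linear projection $\hR\to A$.
\end{defn}

\begin{remark}\label{remschur}
Let $V=K^m$. The degree $n$ parts of $A$, $R$, $N$ and $S$ have the form $(M\otimes V^{\otimes n})^{\Sigma_n}$, with a $\Sigma_n$-module $M$ that does not depend on $m$. For $R$, the module $M$ consists of the functions on injective $n$-tuples with open stabilizer. Multiplication is natural in $V$.

Functors of this form make up a semisimple category which is closed under tensor products, see \cite{ma}, Chapter I, Appendix A. Its simple objects are the Schur functors. The value on $K^m$ of a Schur functor of degree $n$ is, for $m\geq n$, an irreducible $GL_m$-module. Its dimension is a polynomial in $m$ of degree $n$.
\end{remark}

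\begin{lemma}\label{lemdep}
Suppose that $Q(A)\to Q(S)$ is not injective in degree $n$ for some $m$. Then, for all large $m$, there is an irreducible $GL_m$-submodule $\Phi\subseteq A^{(n)}$ with $\Phi\cap A_+^2=0$, such that a basis of $\Phi$ is algebraically dependent.
\end{lemma}

\begin{proof}
By semisimplicity there is a simple subfunctor $\Phi$ of $A^{(n)}\cap S_+^2$ with $\Phi\cap A_+^2=0$. Each $S^{(i)}$ is the directed union of its subfunctors of finite length. Since $\Phi$ is simple, $\Phi\subseteq\Psi\cdot\Psi$ for a subfunctor $\Psi\subseteq\bigoplus_{0<i<n}S^{(i)}$ of finite length. So $\Phi(K^m)$ lies in an algebra generated by $\dim\Psi(K^m)=O(m^{n-1})$ elements, whereas $\dim\Phi(K^m)$ grows like $m^n$.
\end{proof}

\begin{thm}\label{thmcrit}
The following conditions on $G$ are equivalent.
\begin{itemize}
\item[(i)] The algebra $A(G,m)$ is free for all $m$.
\item[(ii)] The group $G$ is connected, and $A(G,m)$ has a Reynolds operator for all $m$.
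\item[(iii)] The map $Q(A)\to Q(S)$ is injective for all $m$.
\end{itemize}
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] By Lemma (\ref{lemdep}) and Remark (\ref{remfree}), (i) implies (iii).
\item[2)] Assume (iii). By Corollary (\ref{corgerms}) and Remark (\ref{remfree}), $A$ is free and $\hS$ is a polynomial algebra over $A$. Sending its variables to zero gives a Reynolds operator $\hR\to\hS\to A$. Each element of $B\subseteq\hS$ is integral over the domain $A$, being a root of its orbit polynomial. Hence it lies in $A$. By Lemma (\ref{lemB}), $G$ is connected. So (i) and (ii) hold.
\item[3)] Assume (ii). We first construct an $A$-linear projection $E:S\to A$. Let $F_1\subset F_2\subset\ldots$ be finite sets exhausting $\Omega$, and choose $g_j\in G$ with $g_jF_j\cap F_j=\emptyset$. Every $h\in R$ takes finitely many values, so we may put
\[
(\lambda h)(T)=\lim_j h(g_jT)
\]
along a fixed non-principal ultrafilter. Then $\lambda:R\to\hR$ is an algebra homomorphism which fixes $A$ and kills $N$. Compose the induced map $S\to\hR$ with the Reynolds operator to get $E$.
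\item[4)] Suppose that (iii) fails, and let $n$ be the least degree in which it fails for some $m$. Take $m$ and $\Phi$ as in Lemma (\ref{lemdep}). Let $x_1,\ldots,x_r\in A$ represent a homogeneous basis of $Q(A)$ in degrees $<n$, and extend them to a system of variables of $S$. Put
\[
P=K[x_1,\ldots,x_r],\qquad C=P[\Phi]\subseteq A .
\]
The algebra $P$ is generated by the elements of $A$ of degree $<n$. So $P$ and $C$ are $GL_m$-stable, and $\Phi\cap P=0$.

Let $\mathcal D$ be the space of derivations of $C$ which kill $P$ and map $\Phi$ into $P$. Fix $0\neq f\in\Phi$, and choose a variable $y$ of $S$ as in Lemma (\ref{lemtop}), taking $f$ so that $d=\deg y$ is as large as possible. For every $f'\in\Phi$, the derivative $\partial f'/\partial y$ is zero or is covered by that lemma. Hence it has a finite orbit. By Corollary (\ref{corB}) and connectedness, it lies in $A^{(n-d)}\subseteq P$. Thus $D=\partial/\partial y$ restricts to an element of $\mathcal D$, and $Df\neq0$.
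\item[5)] The maps $D_i=E\circ\partial/\partial x_i$ are derivations of $A$ of negative degree, with $D_ix_j=\delta_{ij}$. They map $\Phi$ into $P$, so they preserve $C$. For $D'\in\mathcal D$ we get
\[
[D_i,D']\in\mathcal D,\qquad [D_i,D']f=\frac{\partial(D'f)}{\partial x_i}.
\]
Some iterated partial derivative of the polynomial $Df$ is a nonzero constant. So iterated brackets yield an element of $\mathcal D$ of degree $-n$ which does not vanish on $\Phi$.

Consider the linear forms on $\Phi$ which extend to elements of $\mathcal D$. They make up a nonzero $GL_m$-submodule of $\Phi^*$, hence all of $\Phi^*$. For a basis $(f_a)$ of $\Phi$ there are therefore derivations $D'_a$ of $C$ with $D'_af_b=\delta_{ab}$. Applying them to a relation of least degree shows that the $f_a$ are algebraically independent. This contradicts the choice of $\Phi$.\qedhere
\end{itemize}
\end{proof}

The logarithmic formula of \cite{ho}, Section 4.7, extends as follows.

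\begin{corollary}
Let $G$ satisfy the conditions of Theorem (\ref{thmcrit}), for example let $G$ be connected with a mean. Let $F_n$ be the number of orbits on injective $n$-tuples. Then
\[
\log\sum_{n\geq0}F_n\frac{t^n}{n!}=\sum_{n\geq1}p_n\frac{t^n}{n!}
\]
with non-negative integers $p_n$.
\end{corollary}

\begin{proof}
Choose variables of $A(G,n)$ which are homogeneous in each colour, and let $p_n$ count those of degree $1$ in every colour. The part of $A(G,n)$ of degree $1$ in every colour has dimension $F_n$. Its monomials are given by a partition of the set of colours and a variable for each block. Now apply the exponential formula.
\end{proof}

\begin{remark}
Neither condition in (ii) can be omitted. The wreath product of the infinite symmetric group with a cyclic group permuting three blocks has Reynolds operators, but its orbit algebra $K[x_1,x_2,x_3]^{\Z/3}$ is not free.

The group of the dense circular order is connected (cf.\ \cite{ft}), and $A(G,1)$ is free on one variable. But $A(G,3)$ is the algebra of cyclically invariant elements of the shuffle algebra on three letters. Diehl, Prei\ss\ and Reizenstein \cite{dpr} found by computation that it is not free.
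\end{remark}

\chapter{Trees, two-graphs and local orders}

\section{The shuffle algebra of unrooted trees}

Let $3\leq d\leq\infty$. Consider finite trees in which no vertex has valence $2$ and all valences are at most $d$. We view them as structures on their sets of leaves. The substructure on a set $F$ of leaves is the tree $T(F)$ spanned by $F$, with vertices of valence $2$ suppressed.

These trees form a Fra\"iss\'e class, see \cite{c87}, \cite{hns}. Let $G_d$ be the automorphism group of its limit. Then $A(G_d,m)$ is the unrooted, non-planar counterpart of the shuffle algebra of \cite{ho}.

Without a root there is no distinguished place for grafting. We graft at all places, with signed weights. Regular measures on these classes were constructed by Harman, Nekrasov and Snowden \cite{hns}. For our purpose the following weights are enough.

\begin{thm}\label{thmtrees}
The group $G_d$ is connected and has a mean. Hence $A(G_d,m)$ is free for all $d$ and $m$.
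\end{thm}

\begin{proof}
Write $G=G_d$, and let $t$ be a tuple of at least three distinct points. Subdivide the edge of $T(t)$ at the first leaf, and attach to the new vertex an edge with a free end, the stem. Call the result $T^*$.
\begin{itemize}
\item[1)] Let $|F|\geq2$. The places of $T(F)$ are its edges and its inner vertices. With $u=1/d$ (and $1/\infty=0$), we give the weight
\[
\begin{cases}
1-i(1-u)&\text{to an edge with $i$ inner endpoints},\\
1-ju&\text{to an inner vertex of valence $j$}.
\end{cases}
\]
Grafting $T^*$ at a place $p$ means attaching the stem to the vertex $p$, or to a new midpoint of the edge $p$. This is allowed except at vertices of valence $d$, which have weight $0$. By homogeneity it determines a $G_F$-orbit $O(F,p)\subseteq Gt$. For a $G_F$-stable set $Z\subseteq Gt$, let $\mu(Z)$ be the total weight of the places with $O(F,p)\subseteq Z$.
\item[2)] We check that $\mu(Z)$ does not change when a leaf $v$ is added to $F$. Every place $p'$ of the new tree lies over a place $p$ of $T(F)$, and $O(F\cup\{v\},p')\subseteq O(F,p)$ whenever grafting at $p'$ is allowed. Only the place where $v$ is attached is affected.

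If it is an edge with $i$ inner endpoints, then over it lie its two halves, the edge at $v$, and a vertex of valence $3$. Their total weight is
\[
\bigl(2-(i+2)(1-u)\bigr)+u+(1-3u)=1-i(1-u).
\]
If it is a vertex of valence $j$, then over it lie this vertex and the edge at $v$. Their total weight is $1-(j+1)u+u=1-ju$.

So $\mu$ is well defined. It is additive and invariant, and the case $|F|=2$ gives $\mu(Gt)=1$.
\item[3)] Let $H$ be an open normal subgroup, and choose $t$ with $G_t\leq H$. Call $s,s'\in Gt$ opposite if $T(s\cup s')$ consists of their two copies of $T^*$, with the stems joined to one edge. In this case graft a third copy $s''$ at that edge. It is opposite to both $s$ and $s'$. So an element of $G_{s''}\leq H$ maps $s$ to $s'$.

Now let $s,s'\in Gt$ be arbitrary. Graft a copy $z$ onto $T(s\cup s')$, at the edge at the first leaf of $s$. Then graft a copy $z'$ onto the result, at the edge at the first leaf of $s'$. The pairs $(s,z)$, $(z,z')$ and $(z',s')$ are opposite. So $H$ is transitive on $Gt$, and $H=G$.

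The last assertion follows from Theorem (\ref{thmmean}).\qedhere
\end{itemize}
\end{proof}

\begin{example}
For $d=3$, the numbers of trees with $n=1,\ldots,12$ leaves are
\[
1,1,1,1,1,2,2,4,6,11,18,37 .
\]
So the numbers of variables of $A(G_3)$ in these degrees are
\[
1,0,0,0,0,1,0,2,2,5,7,18 .
\]
\end{example}

\section{Two-graphs}

A two-graph on a finite set can be viewed as a switching class of graphs, i.e.\ as an element of the $\mathbb F_2$-space of graphs modulo the subspace of cuts. Mallows and Sloane \cite{ms} showed that there are as many two-graphs as even graphs (graphs with all valences even), up to isomorphism. Here freeness can be seen directly from the well-known duality between the two, and we get explicit variables.

\begin{proposition}
The orbit algebra $A(G)$ of the universal homogeneous two-graph is free. It has one variable for each isomorphism class of connected even graphs.
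\end{proposition}

\begin{proof}
Let $\gamma$ be an even graph on $\{1,\ldots,n\}$. For an $n$-set $T$, choose a graph $\Gamma$ in the switching class induced on $T$, and put
\[
f_\gamma(T)=\sum_{\beta}(-1)^{|\beta(\gamma)\cap\Gamma|}.
\]
Here $\beta$ runs through the bijections $\{1,\ldots,n\}\to T$, and graphs are regarded as sets of edges.

The even graphs are exactly the graphs which meet every cut in an even number of edges. So $f_\gamma$ is well defined, and the maps $\Gamma\mapsto(-1)^{|\gamma\cap\Gamma|}$ are all the characters of the group of switching classes on $\{1,\ldots,n\}$. They form a basis of the functions on this group, and $\Sigma_n$ permutes them. Hence the $f_\gamma$, one for each isomorphism class, form a basis of $A^{(n)}$. Finally $f_\gamma f_{\gamma'}=f_{\gamma\sqcup\gamma'}$, by the definition of the product.
\end{proof}

\section{Local orders}

Let $q\geq2$. Let $\Omega$ be a countable dense subset of $\mathbb R/q\Z$ in which no two distinct points differ by an integer. Label each pair $(v,u)$ of distinct points by $\lfloor u-v\rfloor\in\Z/q$. This structure is homogeneous (cf.\ \cite{c97}), and we denote its automorphism group by $H(q)$. For $q=2$ it is the tournament whose finite substructures are the local orders.

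\begin{remark}\label{remwords}
Let $T\subset\Omega$ have $n$ elements, and let $v\in T$, $a\in\Z/q$. List the points $u\in T$ by increasing fractional part of $u-v$, and write down the letters $a-\lfloor u-v\rfloor$. We call this word the reading of $T$ from $(v,a)$.

A reading determines $T$ up to isomorphism, and every word over $\Z/q$ occurs. The subword belonging to a subset is a reading of that subset. Passing to the second point of the list, with its letter, applies the twisted rotation
\[
\tau(a_1a_2\ldots a_n)=a_2\ldots a_n(a_1+1).
\]
So the $nq$ readings of $T$ are the words $\tau^jw$, $0\leq j<nq$, for any one reading $w$.

Let $\Sh$ be the shuffle algebra over $\Z/q$, viewed as the algebra of finitely supported functions on words. It follows that $A=A(H(q))$ is the subalgebra of $\tau$-invariant functions in $\Sh$.
\end{remark}

We use that $\Sh$ is free and that Lie polynomials are orthogonal to $\Sh_+^2$, see \cite{re}. We also use Rees' lemma: if a sequence of $r$ elements of $A_+$ is regular on an $A$-module $M$, then $\Ext^i_A(K,M)=0$ for $i<r$. It needs no finiteness assumption, see \cite{bh}, Lemma 1.2.4.

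\begin{thm}\label{thmlocal}
Let $q\geq2$ and $A=A(H(q))$. Then $\Ext^3_A(K,A)\neq0$, so $A_+$ contains no regular sequence of length $4$. The algebra $A$ is not free.
\end{thm}

\begin{proof}
\begin{itemize}
\item[1)] Let $f_n\in A^{(n)}$ be the indicator function of the $\tau$-orbit of $0^n$. This orbit consists of the words $a^i(a+1)^{n-i}$. Let $n\geq3$ be odd. On the Lie polynomial
\[
({\rm ad}\,0)^{n-1}(1)=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}\,0^{\,n-1-j}\,1\,0^{\,j}
\]
the function $f_n$ takes the value $2$ if $q=2$, and the value $1$ if $q\geq3$. So $f_1,f_3,f_5,f_7$ are linearly independent in $Q(\Sh)$. Hence they form a regular sequence on $\Sh$, and $\Ext^i_A(K,\Sh)=0$ for $i\leq3$.
\item[2)] Let $M$ be the space of finitely supported functions on non-empty words. Sending $\varphi$ to the $q$ functions $w\mapsto\varphi(aw)$ identifies $M$ with the free module $\Sh^q$. Define
\[
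\delta:\Sh\to M,\qquad(\delta f)(aw)=f(aw)-f(w(a+1)).
\]
Deleting a given first letter, or a given last letter, is a derivation of $\Sh$. So $\delta$ is a derivation. Its kernel is $A$, and therefore it is $A$-linear.
\item[3)] Define $\nu:M\to A_+$ by letting $(\nu\varphi)(T)$ be the sum of the values of $\varphi$ on the $nq$ readings of the $n$-set $T$. Let $f\in A$. Expanding the product gives
\[
\nu(f\varphi)(T)=\sum_{T=T_1\sqcup T_2}f(T_1)\sum_{v\in T_2,\ a\in\Z/q}\varphi\bigl(\text{reading of $T_2$ from }(v,a)\bigr).
\]
This is $(f\cdot\nu\varphi)(T)$, so $\nu$ is $A$-linear.

On words of length $n\geq1$, the maps $\delta$ and $\nu$ are induced by $1-\tau$ and $1+\tau+\ldots+\tau^{nq-1}$, and $\tau^{nq}=1$. In characteristic $0$ we thus obtain exact sequences of $A$-modules
\begin{gather*}
0\to A_+\to A\to K\to0,\qquad 0\to\im\delta\to M\to A_+\to0,\\
0\to A\to\Sh\to\im\delta\to0 .
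\end{gather*}
\item[4)] By 1), the groups $\Hom_A(K,A)$, $\Ext^1_A(K,M)$ and $\Ext^2_A(K,\Sh)$ vanish. So the connecting maps
\[
K=\Hom_A(K,K)\to\Ext^1_A(K,A_+)\to\Ext^2_A(K,\im\delta)\to\Ext^3_A(K,A)
\]
are injective. By Rees' lemma, $A_+$ contains no regular sequence of length $4$.

The elements $f_1,f_3,f_5,f_7$ are linearly independent in $Q(A)$, by 1). If $A$ were free, they would be part of a system of variables, and hence a regular sequence.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The algebra $A(H(q))$ is not even of the form $\Sym(W)^G$ of Theorem (\ref{thmmean}). Otherwise $\dim W_n\geq4$ for large $n$, because $f_1,f_3,f_5,f_7$ are algebraically independent. A homogeneous system of parameters of $\Sym(W_n)^{\Gamma_n}$ would be regular on $\Sym(W)$, and hence on its direct summand $A$.

So the conclusion of Theorem (\ref{thmmean}) can fail without a mean. It also follows that $H(q)$ has no mean, and in particular no regular measure in characteristic $0$.
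\end{remark}

\end{document}
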